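\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}^3}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\curl}{curl}

\title[A short proof of regularity with large odd viscosity]
{A short proof of global regularity for Navier--Stokes equations
with large odd viscosity on the cubic three-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

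\begin{document}
\begin{abstract}
Li, Li and Sun showed that the incompressible Navier--Stokes equation on the
cubic three-torus has global strong solutions, for arbitrary $H^2$ data and
steady $H^2$ forces, once a constant odd viscosity is large enough. We give a
short proof that uses no resonant limit system. Because the dispersion
relation is convex on horizontal planes, the solution obeys the planar
Ladyzhenskaya inequality on average in time. Each doubling of its $H^1$ norm
then costs a fixed amount of dissipation, and the energy identity limits the
number of doublings. Adding van der Corput's lattice-point estimate and one
quadratic change of variables gives a single polynomial threshold. It implies
both quantitative bounds of Li, Li and Sun, and it lowers the exponent of the
data radius from $9876/719\approx13.74$ to $12$, up to a logarithm.
\end{abstract}
\maketitle
\tableofcontents

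\section{The equation and the main results}
A fluid whose constituents spin about a common axis can carry a viscous stress
that does no work~\cite{Avron,ML}. In three dimensions this odd viscosity
produces helical waves, and the waves change how energy moves between
scales~\cite{deWit}. Li, Li and Sun~\cite{LLS} proved that they also prevent
blow-up when the odd coefficient is large. The purpose of this paper is to
prove that result, and its quantitative form, by a much shorter argument.

Let $\T=(\R/2\pi\Z)^3$ have total measure one, and put
$\norm u_s^2=\sum_{k\ne0}|k|^{2s}|\widehat u_k|^2$. Let $\PP$ be the orthogonal
projection onto mean-zero divergence-free fields. The equation is
\begin{equation}\label{eq:orig}
 \partial_tu+\PP(u\cdot\nabla u)=\nu\Delta u+\alpha Lu+f,\qquad
 L=\partial_3\curl,\qquad u(0)=u_0,
\end{equation}
with constants $\nu>0$ and $\alpha\in\R$. The datum $u_0$ and the steady force
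$f$ are real, mean-zero and divergence-free. We measure them by
\begin{equation}\label{eq:balls}
 \norm{u_0}_2\le\nu\mu,\qquad \norm f_2\le\nu^2\phi,\qquad
 X=2+\mu,\qquad R=X+\phi .
\end{equation}

\begin{theorem}[Global regularity above a uniform threshold]\label{thm:main}
For all $\mu,\phi\ge0$ there is $\cR(\mu,\phi)<\infty$ with the following
property. If \eqref{eq:balls} holds and $|\alpha|/\nu\ge\cR(\mu,\phi)$, then
\eqref{eq:orig} has a unique global strong solution
\[
 u\in C([0,\infty);H^2_{\rm sol})\cap L^2_{\rm loc}([0,\infty);H^3).
\]
For every $h>0$, the quantities $\norm{u(t)}_1$, $\norm{u(t)}_2$ and
$\int_t^{t+h}\norm u_3^2$ are bounded for $t\ge0$ in terms of
$\nu,\mu,\phi,h$ alone. If $f=0$, then $u$ is smooth for $t>0$, and
$u\in C([0,\infty);H^s)$ whenever $u_0\in H^s$, $s\ge2$.
One may take $\cR=\exp(CR^2)$ with an absolute constant $C$.
\end{theorem}

Apart from the formula for $\cR$, this is \cite[Theorem~1.1]{LLS}. Its proof
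is complete at the end of Section~\ref{sec:global}.

\begin{theorem}[Polynomial threshold]\label{thm:poly}
There is an absolute constant $C$ such that, for all $\mu,\phi\ge0$,
Theorem~\ref{thm:main} holds with
\begin{equation}\label{eq:poly}
 \cR(\mu,\phi)=C\,(X^{12}+X^{3/2}R^3)\log R .
\end{equation}
\end{theorem}

Both clauses of \cite[Theorem~1.2]{LLS} follow. At fixed $\phi$,
\eqref{eq:poly} is $O_\phi(X^{12}\log X)$, where that theorem has
$O_{\phi,\epsilon}(X^{9876/719+\epsilon})$. For large $R\ge X^{24}$ it is
$O(X^{3/2}R^3\log R)$, where that theorem has
$O(X^{1719/719}R^3e^{C\log R/\log\log R})$. The convention $X=e^e+\mu$ used
there only increases \eqref{eq:poly}.

\subsection{Contributions and outline of the proof}
In the plane, regularity follows from Ladyzhenskaya's inequality
$\norm{\nabla u}_{L^4}^2\le C\norm u_1\norm u_2$. We show that, for large
$|\alpha|$, solutions of \eqref{eq:orig} satisfy it after integration in time,
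up to an additive constant. The proof has three steps.
\begin{enumerate}
\item The wave frequency $k_3|k|$ is convex in $(k_1,k_2)$ when $k_3>0$.
Counting along lattice lines gives an $L^4$ bound for free waves.
\item Duhamel's formula on short intervals transfers this bound to the solution.
\item Consequently $\norm u_1$ cannot double without a fixed amount of
dissipation.
\end{enumerate}
The force and the interactions with $x_3$-independent modes need no separate
treatment. There is no limit equation, classification of resonant triads,
small-divisor bound, stability theorem or restart argument.

Theorem~\ref{thm:poly} needs two additions. A count in planes replaces the
count along lines, and a quadratic correction of the vertical average of $u$
almost decouples that average from the waves. These take the place of the
determinant-method counts and the hierarchy of corrected $H^1$ and $H^2$
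energies in~\cite{LLS}. Beyond standard Sobolev inequalities and local
existence theory, the only result we quote is van der Corput's
Lemma~\ref{lem:vdc}, and Theorem~\ref{thm:main} does not use it.

\subsection{Odd fluids and rotating fluids}
Well-posedness for planar odd fluids of variable density is studied
in~\cite{FGS,FV}. For \eqref{eq:orig}, the only earlier large-data result
known to us is~\cite{LLS}. Its qualitative proof follows the method of Babin,
Mahalov and Nicolaenko for the Coriolis force~\cite{BMN} and the filtering
argument of Gallagher~\cite{Gallagher}.

The principle that sparse resonances restore planar estimates is due
to~\cite{BMN}. Cheng and Sakellaris~\cite{CS} extend it to near resonances,
without decoupling the vertical average. Kishimoto and Yoneda~\cite{KY} show
that a smaller resonance count gives polynomial bounds on the solution.
In Section~\ref{sec:poly} we take two ideas from~\cite{LLS}: to correct the
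vertical average by a quadratic term, and to bound the energy of the waves by
the datum alone. The underlying cancellation goes back to Babin, Mahalov and
Nicolaenko. We write the correction in physical space, where it resembles the
wave pseudomomentum of Andrews and McIntyre~\cite{AM}.

\subsection{Dispersive estimates}
Strichartz estimates are a standard tool for rotating fluids on
$\R^3$~\cite{CDGG}. On a torus the waves do not decay, but $L^4$ bounds can
still be obtained by counting, as in Zygmund~\cite{Zygmund} and
Bourgain~\cite{Bourgain}. The use of time intervals whose length depends on
the frequency comes from Burq, G\'erard and Tzvetkov~\cite{BGT} and from Koch
and Tzvetkov~\cite{KT}. The logarithmic bound \eqref{eq:BG} is the argument of
Brezis and Gallouet~\cite{BG}.

\subsection{Normalization and scope}
The field $v(t)=u(t/\nu)/\nu$ solves
\begin{equation}\label{eq:v}
 \partial_tv+\PP(v\cdot\nabla v)=\Delta v+rLv+g,\qquad
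 \norm{v(0)}_2\le\mu,\qquad\norm g_2\le\phi,
\end{equation}
where $r=\alpha/\nu$ and $g=f/\nu^2$. We work with \eqref{eq:v} and $r\ne0$
from now on. The paper~\cite{LLS} also contains a computer-assisted small-data
theorem (its Theorem~1.3), valid for every $\alpha$. That result does not
involve the large-coefficient mechanism, and we do not reprove it.

\section{Notation and standard inequalities}
We write $\norm\cdot$ and $\ip\cdot\cdot$ for the $L^2$ norm and inner product,
and $x\lesssim y$ for $x\le Cy$ with $C$ absolute. From here on $f$ and $h$
denote generic functions. A bar denotes the average in $x_3$, and
$\Pi f=f-\bar f$. We call $f$ \emph{slow} if $\Pi f=0$ and \emph{fast} if
$\bar f=0$. For the solution, put
\[
 S=\bar v,\qquad F=\Pi v,\qquad S_h=(S_1,S_2),\qquad
 a=\norm v_1,\qquad b=\norm v_2 .
\]

For mean-zero $f$, the Sobolev and planar Ladyzhenskaya inequalities read
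\begin{equation}\label{eq:sob}
 \norm f_{L^4}\lesssim\norm f_{3/4}\le\norm f^{1/4}\norm f_1^{3/4},\qquad
 \norm{\bar f}_{L^4}^2\lesssim\norm f\,\norm f_1 .
\end{equation}
If $f$ is also divergence-free and $s\ge1$, then Young's inequality, followed
by splitting $\sum|\widehat f_k|$ at $|k|=\norm f_2/\norm f_1$, gives
\begin{equation}\label{eq:prod}
 \norm{f\cdot\nabla f}_{s-1}\le\norm{f\otimes f}_s
 \le2^s\norm{\widehat f}_{\ell^1}\norm f_s
 \lesssim2^s\norm f_1^{1/2}\norm f_2^{1/2}\norm f_s .
\end{equation}

For a function $h$ on a given time interval $[0,T]$, $\sup h$ is taken over
that interval, and
\[
 [h]=\sup\bigl\{\norm h_{L^2(J)}:\ J\subset[0,T]\text{ an interval},\ |J|\le1\bigr\}.
\]
We abbreviate $L^2(J;L^p(\T))$ to $L^2_JL^p$.

\begin{lemma}[Gronwall on unit windows]\label{lem:gron}
Suppose that $0\le y\le z^2$ and $h\ge0$ on $[0,T]$, that $y+\varepsilon$ is
absolutely continuous, and that $(y+\varepsilon)'+z^2\le h$. Then
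\[
 \sup y+[z]^2\lesssim y(0)+\sup|\varepsilon|+\sup_{|J|\le1}\int_Jh .
\]
\end{lemma}
\begin{proof}
The function $w=y+\varepsilon$ satisfies $w'+w\le h+|\varepsilon|$, so
$w(t)\le e^{-t}w(0)+\int_0^te^{s-t}(h+|\varepsilon|)\dd s$. Cutting the
integral into unit pieces bounds $\sup y$. Integrating the hypothesis over $J$
then bounds $[z]^2$.
\end{proof}

\section{Local theory and the enstrophy inequality}
On the plane $k^\perp$, the map $ik\times{}$ is Hermitian with eigenvalues
$\pm|k|$. Hence $L$ is skew-adjoint, with eigenvalues $\pm i\omega(k)$ at
frequency $k$, where
\[
 \omega(k)=k_3|k| .
\]
Thus $L$ drops out of every $H^s$ energy identity, and $e^{t(\Delta+rL)}$ obeys
the same $H^s$ estimates as the heat semigroup. Since
$(f,h)\mapsto f\cdot\nabla h$ maps $H^2\times H^2$ to $H^1$, the usual
contraction argument for strong solutions applies without change. It gives a
unique maximal solution
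\[
 v\in C([0,T_*);H^2)\cap C^1([0,T_*);L^2)\cap L^2_{\rm loc}([0,T_*);H^3),
\]
and $b$ is unbounded if $T_*<\infty$.

Suppose that $g=0$ and $v(t_0)\in H^s$, $s\ge2$. The same argument works in
$H^s$, and \eqref{eq:prod} gives
$(\norm v_s^2)'+\norm v_{s+1}^2\le C_sb^2\norm v_s^2$. Hence
$v\in CH^s\cap L^2_{\rm loc}H^{s+1}$ on $[t_0,T_*)$. Restarting at almost every
later time gains a derivative, so $v$ is smooth in $x$ for $t>0$. The equation
then gives smoothness in $t$.

Below, always $T<T_*$. The identity $\frac12(\norm v^2)'+a^2=\ip gv$ and
Lemma~\ref{lem:gron} give an absolute $C_0\ge1$ such that
\begin{equation}\label{eq:energy}
 \sup\norm v+[a]\le C_0R .
\end{equation}

\begin{lemma}[Continuation]\label{lem:cont}
If $A\ge R$ and $a\le A$ on $[0,T]$, then $\sup b\lesssim A^3$ and
$[\norm v_3]\lesssim A^5$.
\end{lemma}
\begin{proof}
By \eqref{eq:prod}, $(b^2)'+\norm v_3^2\lesssim Ab^3+A^2$. By interpolation,
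$\norm v_3^2\ge b^4/A^2$. So $b$ decreases whenever it exceeds a large multiple
of $A^3$, and $b(0)\le A$. Integrating the same inequality over a unit window
gives the second bound.
\end{proof}

To prove either theorem it therefore suffices to bound $a$ on $[0,T_*)$ in
terms of $\mu$ and $\phi$.

\begin{lemma}[Enstrophy inequality]\label{lem:ens}
We have
\begin{equation}\label{eq:ens}
 (a^2)'+b^2\lesssim\phi^2+\norm{S_h}_1^2\,a^2+a\norm{\nabla F}_{L^4}^2 .
\end{equation}
\end{lemma}
\begin{proof}
Testing \eqref{eq:v} with $-\Delta v$ gives
\[
 \tfrac12(a^2)'+b^2=-\sum_{i,j,l}\int\partial_lv_i\,\partial_iv_j\,\partial_lv_j
 -\ip g{\Delta v}.
\]
Insert $v=S+F$. Terms with exactly one fast factor vanish on integration in
$x_3$. Terms with at least two are $O(a\norm{\nabla F}_{L^4}^2)$. In the purely
slow term only $i=1,2$ contribute, so it is at most
$\norm{S_h}_1\norm{\nabla S}_{L^4}^2\lesssim\norm{S_h}_1ab$ by \eqref{eq:sob}.
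The force term is at most $\phi b$. Young's inequality absorbs the factors $b$.
\end{proof}

\section{Counting along lines and the short-time estimate}\label{sec:count}
For $N\ge1$ and $D>0$, let $\cN(N,D)$ be the maximum, over $k\in\Z^3$ and
$\tau\in\R$, of the number of pairs $p,q\in\Z^3$ with
\begin{equation}\label{eq:pairs}
 p+q=k,\qquad p_3,q_3\ge1,\qquad|p|,|q|\le N,\qquad
 \tau<\omega(p)+\omega(q)\le\tau+D .
\end{equation}
A \emph{slice} consists of the pairs with given heights $p_3=n$ and
$q_3=n'=k_3-n$. There are at most $N$ nonempty slices. On a slice write
$p=(\xi,n)$ and $q=k-p$, and regard
\[
 \Psi(\xi)=\omega(p)+\omega(q)=n|p|+n'|q|
\]
as a function of $\xi\in\R^2$. If $e$ is a horizontal unit vector and
$\sigma,\sigma'>0$ are the sines of its angles with $p,q$, then
\begin{equation}\label{eq:hess}
 \partial_e\Psi=n\frac{p\cdot e}{|p|}-n'\frac{q\cdot e}{|q|},\qquad
 \partial_e^2\Psi=\frac{n\sigma^2}{|p|}+\frac{n'\sigma'^2}{|q|}.
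\end{equation}

\begin{lemma}[Convex counting]\label{lem:lines}
Each slice contains $O(N+N^{3/2}D^{1/2})$ pairs. In particular,
$\cN(N,1/N)\lesssim N^2$.
\end{lemma}
\begin{proof}
We count the points with $|\xi_1|\le|\xi_2|$; for the others, exchange the
coordinates. Fix one of the $O(N)$ values of $\xi_2$. The conditions
$|\xi_1|\le|\xi_2|$ and $|p|\le N$ define an interval of $\xi_1$, and on it
$\partial_1^2\Psi\ge1/(2N)$ by \eqref{eq:hess}. This interval splits into at
most two on which $\Psi$ is monotone. On each of them, values at distance $d$
differ by at least $d^2/(4N)$. Hence at most $2(1+2\sqrt{ND})$ integers $\xi_1$
satisfy \eqref{eq:pairs}.
\end{proof}

We treat everything in the equation for $F$, except the odd term, as a source:
\begin{equation}\label{eq:G}
 \partial_tF=rLF+G,\qquad G=\Pi\bigl(\Delta v+g-\PP(v\cdot\nabla v)\bigr).
\end{equation}

\begin{proposition}[Short-time $L^4$ estimate]\label{prop:L4}
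Let $F_N$ be the projection of $F$ onto any set of frequencies with $|k|\le N$.
For every compact interval $J\subset[0,T_*)$ and every $\delta>0$,
\begin{equation}\label{eq:L4}
 \norm{\nabla F_N}_{L^2_JL^4}\lesssim\cN\Bigl(N,\frac1{|r|\delta}\Bigr)^{1/4}
 \Bigl(\norm{\nabla F_N}_{L^2_JL^2}+\delta^{1/2}\sup_Ja
 +\delta N\norm G_{L^2_JL^2}\Bigr).
\end{equation}
\end{proposition}
\begin{proof}
Put $D=1/(|r|\delta)$ and $\cN=\cN(N,D)$.

\emph{Step 1 (free waves).} Let $f$ be fast and divergence-free, with
frequencies $|k|\le N$. We claim that
\begin{equation}\label{eq:free}
 \int_{-\delta}^\delta\norm{e^{rtL}f}_{L^4}^4\dd t\lesssim\delta\,\cN\norm f^4 .
\end{equation}
Split $e^{rtL}f$ by the sign of $k_3$, the sign in $\pm i\omega(k)$, and the
Cartesian component. After reflecting $x$ or $t$ if necessary, each of these
twelve pieces has the form
\[
 w=\sum_{p_3\ge1,\ |p|\le N}c_p\,e^{i(p\cdot x+rt\omega(p))},\qquad
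 \sum|c_p|^2\le\norm f^2 .
\]
The function $\chi(t)=32t^{-2}\sin^2(t/4)$ is nonnegative and integrable, it is
at least $1$ on $[-1,1]$, and its Fourier transform vanishes outside
$(-\frac12,\frac12)$. Therefore
\[
 \int_{-\delta}^\delta\norm w_{L^4}^4\dd t
 \le\int_\R\chi(t/\delta)\norm{w^2}^2\dd t
 \lesssim\delta\sum|c_pc_q|\,|c_{p'}c_{q'}|,
\]
where the sum is over $p+q=p'+q'$ with
$|\omega(p)+\omega(q)-\omega(p')-\omega(q')|<D/2$. Each pair $(p,q)$ has at most
$\cN$ partners $(p',q')$. By $2xy\le x^2+y^2$, the sum is at most
$\cN\sum_{p,q}|c_pc_q|^2$. This proves \eqref{eq:free}.

\emph{Step 2 (Duhamel).} Let $f=\partial_iF_N$ and $h=(\partial_t-rL)f$. Then
$\norm h\le N\norm G$ by \eqref{eq:G}. Let $I\subset J$ be a closed interval of
length at most $\delta$, and let $t_0$ minimize $\norm f$ on $I$. We have
\[
 f(t)=e^{r(t-t_0)L}f(t_0)+\int_{t_0}^te^{r(t-s)L}h(s)\dd s .
\]
By \eqref{eq:free}, H\"older's inequality in $t$ and Minkowski's inequality,
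\[
 \norm f_{L^2_IL^4}\lesssim\cN^{1/4}\delta^{1/2}
 \Bigl(\norm{f(t_0)}+\int_I\norm h\Bigr)
 \le\cN^{1/4}\bigl(\delta^{1/2}\norm{f(t_0)}+\delta\norm h_{L^2_IL^2}\bigr).
\]
Cut $J$ into intervals of length $\delta$ and at most one shorter interval. On
the former, $\delta^{1/2}\norm{f(t_0)}\le\norm f_{L^2_IL^2}$. On the latter,
$\norm{f(t_0)}\le\sup_Ja$. Summing the squares gives \eqref{eq:L4}.
\end{proof}

\section{Global regularity with steady forcing}\label{sec:global}
Write $a_J=\norm a_{L^2(J)}$ and $b_J=\norm b_{L^2(J)}$.

\begin{proposition}[Averaged Ladyzhenskaya inequality]\label{prop:lady}
Suppose that $A\ge R$, that $a\le A$ on $[0,T]$, and that $|r|\ge A^{33}$. Then,
for every interval $J\subset[0,T]$ with $|J|\le1$,
\[
 \int_J\norm{\nabla F}_{L^4}^2\dd t\lesssim a_Jb_J+1 .
\]
\end{proposition}
\begin{proof}
Lemma~\ref{lem:cont} and \eqref{eq:prod} give $b\lesssim A^3$ and
$\norm G\lesssim b+\phi+a^{3/2}b^{1/2}\lesssim A^3$. Let $N_1$ be the power of
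two in $[A^{12},2A^{12})$. By \eqref{eq:sob}, the part of $\nabla F$ with
$|k|>N_1$ has $L^4$ norm $O(N_1^{-1/4}b)=O(1)$.

For $N=1,2,4,\dots,N_1$, let $F_N$ be the part of $F$ with $N/2<|k|\le N$. Apply
\eqref{eq:L4} with $\delta=N/|r|$. By Lemma~\ref{lem:lines},
\[
 \norm{\nabla F_N}_{L^2_JL^4}\lesssim
 N^{1/2}\min\Bigl(a_J,\frac{b_J}N\Bigr)+\frac{NA}{|r|^{1/2}}
 +\frac{N^{5/2}A^3}{|r|}.
\]
The first term decays geometrically on both sides of $N=b_J/a_J$, so its sum is
$O(\sqrt{a_Jb_J})$. The other two sum to
$O(A^{13}|r|^{-1/2}+A^{33}|r|^{-1})=O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B_0=C_1R$ and $A=2^nB_0$, where the absolute constant $C_1\ge C_0$ and the
integer $n\ge1$ are chosen below. Let $|r|\ge A^{33}$. Suppose that $a$ reaches
the value $A$, and let $T<T_*$ be the first such time.

There is $t_*\in[0,T]$ with $T-t_*\le1$ and $a(t_*)\le B_0$. Indeed, take
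$t_*=0$ if $T\le1$, and otherwise use \eqref{eq:energy} on $[T-1,T]$. For
$0\le j\le n$, let $t_j$ be the first time in $[t_*,T]$ at which $a=2^jB_0$.

Fix $j<n$, and put $J=[t_j,t_{j+1}]$ and $B=2^jB_0$. On $J$ we have
$\norm{S_h}_1\le a\le2B$. Integrating \eqref{eq:ens} over $J$ and using
Proposition~\ref{prop:lady}, we obtain
\[
 3B^2+b_J^2\le C\bigl(\phi^2+B^2a_J^2+Ba_Jb_J+B\bigr),
\]
where $C$ depends on neither $C_1$ nor $n$. Choose $C_1=\max(C,C_0)$. Then
$C(\phi^2+B)\le2B^2$. Also $CBa_Jb_J\le b_J^2+C^2B^2a_J^2$. It follows that
\[
 \int_{t_j}^{t_{j+1}}a^2\dd t\ge c:=(C+C^2)^{-1}.
\]
All $n$ intervals lie in one unit window, so \eqref{eq:energy} gives
$nc\le C_0^2R^2$. This is false for $n=\lfloor C_0^2R^2/c\rfloor+1$. With this
choice, $a<A$ on $[0,T_*)$, and Lemma~\ref{lem:cont} completes the proof. The
threshold is $A^{33}=\exp O(R^2)$.
\end{proof}

\section{Counting in planes}
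The exponent $2$ in Lemma~\ref{lem:lines} is critical, which is why the
threshold just obtained is exponential. The curvature of the level sets of
$\Psi$ lowers it to $5/3$. We use the following theorem of van der
Corput~\cite{vdC}, in the uniform form given by Chaix~\cite{Chaix}; see
also~\cite[Section~3.1]{IKKN}.

\begin{lemma}[Lattice points in a convex domain]\label{lem:vdc}
Let $\Omega\subset\R^2$ be a compact convex domain whose boundary is smooth,
with positive curvature and radius of curvature at most $\rho$. Then
$\bigl|\#(\Omega\cap\Z^2)-\operatorname{area}\Omega\bigr|\lesssim(1+\rho)^{2/3}$.
\end{lemma}

\begin{lemma}[Subcritical count]\label{lem:planes}
For $N\ge1$ and $D>0$,
\[
 \cN(N,D)\lesssim N^{5/3}+N^{3/2}D^{1/2}+ND\log(2N).
\]
\end{lemma}
\begin{proof}
By the symmetry between $p$ and $q$, we may count only slices with $n\ge n'$.
Lemma~\ref{lem:lines} covers the slice $n=n'$. Every other slice is determined
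by $j=n-n'\in[1,N]$. Fix one. By \eqref{eq:hess}, the Hessian of $\Psi$ is
positive definite, and $\Psi\to\infty$ at infinity. All pairs to be counted
have $\Psi\le2nN$. For $\lambda\le2nN$ put $\Omega_\lambda=\{\Psi\le\lambda\}$,
and note that $|p|\le2N$ on this set.

Let $\lambda>\min\Psi$, and let $e$ be a unit tangent at a point of
$\partial\Omega_\lambda$. The equation $\partial_e\Psi=0$ gives
$n^2(1-\sigma^2)=n'^2(1-\sigma'^2)$, that is,
$(n\sigma)^2=(n'\sigma')^2+n^2-n'^2$. Hence $n'\sigma'\le n\sigma$ and
$n\sigma^2\ge j$. The components of $p/|p|$ and $q/|q|$ along the normal to the
curve are at most $\sigma$ and $\sigma'$ in modulus. So \eqref{eq:hess} gives
\[
 |\nabla\Psi|\le2n\sigma,\qquad
 \partial_e^2\Psi\ge\frac{n\sigma^2}{2N}\ge\frac j{2N}.
\]
The radius of curvature therefore satisfies
\[
 \rho=\frac{|\nabla\Psi|}{\partial_e^2\Psi}\le\frac{4N}\sigma
 \le4N^{3/2}j^{-1/2}.
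\]
By Lemma~\ref{lem:vdc},
$\#(\Omega_\lambda\cap\Z^2)=\operatorname{area}\Omega_\lambda+O(Nj^{-1/3})$.
This also holds, trivially, for $\lambda\le\min\Psi$. If $\theta$ is the angle
of the normal, then arc length is $\rho\dd\theta$, and the coarea formula gives
\[
 \frac{\mathrm d}{\mathrm d\lambda}\operatorname{area}\Omega_\lambda
 =\int_0^{2\pi}\frac{\rho\dd\theta}{|\nabla\Psi|}
 =\int_0^{2\pi}\frac{\mathrm d\theta}{\partial_e^2\Psi}\le\frac{4\pi N}j .
\]
Subtract the counts at the levels $\min(\tau+D,2nN)$ and $\min(\tau,2nN)$. The
slice contains $O(Nj^{-1/3}+ND/j)$ pairs, and we sum over $j\le N$.
\end{proof}

\section{The corrected slow field and the polynomial threshold}\label{sec:poly}
Let $K\ge1$ be a large absolute constant. Implied constants in this section do
not depend on $K$. Put
\[
 A=K(X^7+R^2),\qquad\ell=\sqrt{\log A},\qquad\Gamma=X^{1/4}A^{5/4},
\]
and assume that
\begin{equation}\label{eq:r}
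 |r|\ge K\ell^2(XRA+X^3\Gamma).
\end{equation}
In particular, $\eta:=\ell^2RA/|r|\le1/(KX)$. Throughout the section we work on
an interval $[0,T]$ on which
\begin{equation}\label{eq:boot}
 \sup a+[b]+\bigl[\norm{\nabla F}_{L^4}\bigr]^2\le A .
\end{equation}
We shall improve this bound to $A/2$. Put $m=1+\norm F_1$, so that $m\le2A$.

\subsection{Products with a vertical average}
Write $f=\sum_nf^{(n)}(x_1,x_2)e^{inx_3}$, and define
\[
 \cM(f)^2=\sum_n\Bigl(\sum_{k_3=n}|\widehat f_k|\Bigr)^2
 \ge\sum_n\norm{f^{(n)}}_{L^\infty}^2 .
\]
Cauchy--Schwarz and Parseval in the vertical frequency give
\begin{equation}\label{eq:aniso}
 \sup_n\norm{(fh)^{(n)}}\le\cM(f)\norm h,\qquad
 \norm{fh}\le\cM(f)\norm h\quad\text{if $f$ or $h$ is slow}.
\end{equation}
On each plane $k_3=n$ we have $\sum_{0<|k|\le A^3}|k|^{-2}\lesssim\ell^2$ and
$\sum_{|k|>A^3}|k|^{-4}\lesssim A^{-6}$. Hence
$\cM(f)\lesssim\ell\norm f_1+A^{-3}\norm f_2$ for mean-zero $f$. Since
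$b\lesssim A^3$ by Lemma~\ref{lem:cont},
\begin{equation}\label{eq:BG}
 \cM(F)\lesssim\ell m,\qquad\cM(S)\lesssim\ell A .
\end{equation}

The source in \eqref{eq:G} is
$G=\Delta F+\Pi g-\Pi\PP(S\cdot\nabla F+F\cdot\nabla S+F\cdot\nabla F)$, and
$\PP$ acts separately on each vertical frequency. By \eqref{eq:aniso},
\eqref{eq:BG} and $\phi\le A$,
\begin{equation}\label{eq:Gbound}
 \sup_n\norm{G^{(n)}}\lesssim b+\ell Am,\qquad
 \norm G\lesssim b+\ell Am+\norm F_{L^4}\norm{\nabla F}_{L^4}.
\end{equation}
The operator $\partial_3$ is invertible on fast fields. Put
$H=\partial_3^{-1}G$. Then \eqref{eq:G}, the first bound in \eqref{eq:Gbound}
and $\sum_{n\ne0}n^{-2}<\infty$ give
\begin{equation}\label{eq:key}
 \partial_t\partial_3^{-1}F=r\curl F+H,\qquad\norm H\lesssim b+\ell Am .
\end{equation}

\subsection{The change of variables}
Define
\[
 V=\frac1{2r}\,\PP\,\overline{F\times\partial_3^{-1}F},\qquad Y=S-V .
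\]
Like $v$, these fields belong to $CH^2\cap C^1L^2$.

\begin{lemma}[Corrected slow equation]\label{lem:slow}
The slow field $Y$ satisfies
\begin{equation}\label{eq:Y}
 \partial_tY+\PP(Y\cdot\nabla Y)=\Delta Y+\bar g+E,
\end{equation}
where
\begin{gather}
 R\norm V\lesssim\eta\norm F,\qquad R\norm V_1\lesssim\eta A,\label{eq:V}\\
 R\bigl(\norm V_2+\norm E+|r|^{-1}\norm H\bigr)\lesssim\eta\,m\,(m+b/A).
 \label{eq:E}
\end{gather}
\end{lemma}
\begin{proof}
Average \eqref{eq:v} in $x_3$ and use
$F\cdot\nabla F=\frac12\nabla|F|^2-F\times\curl F$. This gives
\[
 \partial_tS+\PP(S\cdot\nabla S)=\Delta S+\bar g+\PP\,\overline{F\times\curl F}.
\]
Integration by parts in $x_3$ shows that $\overline{f\times\partial_3^{-1}h}$ is
symmetric in the fast fields $f$ and $h$. So, by \eqref{eq:key},
\[
 \partial_tV=r^{-1}\PP\,\overline{F\times\partial_t\partial_3^{-1}F}
 =\PP\,\overline{F\times\curl F}+r^{-1}\PP\,\overline{F\times H}.
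\]
Subtracting gives \eqref{eq:Y} with
\[
 E=\Delta V-\PP\bigl(V\cdot\nabla Y+S\cdot\nabla V
 +r^{-1}\overline{F\times H}\bigr).
\]

The coefficients of $V$ are supported on $k_3=0$ and satisfy
$|r\widehat V_k|\le\sum_{p+q=k}|\widehat F_p||\widehat F_q|$. Use
$|k|^s\lesssim|p|^s+|q|^s$, Young's inequality in the horizontal frequencies,
and Cauchy--Schwarz in $p_3=-q_3$. For $s=0,1,2$ we get
\[
 |r|\norm V_s\lesssim\cM(F)\norm F_s\lesssim\ell m\norm F_s,\qquad
 |r|\cM(V)\le\cM(F)^2\lesssim\ell^2m^2 .
\]
This proves \eqref{eq:V}, and hence $\norm Y_1\lesssim A$. By \eqref{eq:aniso},
\[
 \norm E\lesssim\norm V_2+\cM(V)A+\cM(S)\norm V_1+|r|^{-1}\cM(F)\norm H .
\]
Each of these four terms, and also $|r|^{-1}\norm H$, is
$O(|r|^{-1}\ell^2m(b+Am))$. This is \eqref{eq:E}.
\end{proof}

\begin{lemma}[Fast energy and horizontal enstrophy]\label{lem:two}
If $K$ is large enough, then
\[
 \sup\norm F+[m]\lesssim X,\qquad\sup\norm{S_h}_1\lesssim\frac A{KR}.
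\]
\end{lemma}
\begin{proof}
\emph{Fast energy.} Subtract the energy identity of \eqref{eq:Y} from that of
\eqref{eq:v}:
\[
 \tfrac12\bigl(\norm v^2-\norm Y^2\bigr)'+\norm v_1^2-\norm Y_1^2
 =\ip g{F+V}-\ip EY .
\]
Here $\norm v^2-\norm Y^2=\norm F^2+\ip V{S+Y}$ and
$\norm v_1^2-\norm Y_1^2=\norm F_1^2-\ip{\Delta V}{S+Y}$. Let
$\psi=(-\Delta)^{-1}\curl g$, so that $\curl\psi=g$ and $\norm\psi\le R$. By
\eqref{eq:key},
\[
 \ip gF=\ip\psi{\curl F}
 =r^{-1}\ip\psi{\partial_3^{-1}F}'-r^{-1}\ip\psi H .
\]
With $\varepsilon=\ip V{S+Y}-2r^{-1}\ip\psi{\partial_3^{-1}F}$, we obtain
\[
 \tfrac12\bigl(\norm F^2+\varepsilon\bigr)'+\norm F_1^2
 =\ip{\Delta V}{S+Y}+\ip gV-\ip EY-r^{-1}\ip\psi H .
\]
By \eqref{eq:energy} and \eqref{eq:V}, $\norm S+\norm Y\lesssim R$ and
$|\varepsilon|\lesssim\eta\norm F$. By \eqref{eq:E}, the right side is
$O(\eta(1+\norm F_1^2+b^2/A^2))$. Since $[b]\le A$, Lemma~\ref{lem:gron} shows
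that the finite quantity $Q=\sup\norm F+[\norm F_1]$ satisfies
$Q^2\lesssim\mu^2+\eta(1+Q^2)$. As $\eta\le1/K$, we get $Q\lesssim X$ for large
$K$.

\emph{Horizontal enstrophy.} The horizontal part $Y_h$ of $Y$ solves the planar
Navier--Stokes equation with force $(\bar g+E)_h$. The planar identity
$\ip{Y_h\cdot\nabla Y_h}{\Delta Y_h}=0$ gives
\[
 (\norm{Y_h}_1^2)'+\norm{Y_h}_2^2\le(\phi+\norm E)^2 .
\]
By \eqref{eq:E}, $m\le2A$ and the first part,
$R[\norm E]\lesssim\eta AX\le A/K$. Lemma~\ref{lem:gron} and \eqref{eq:V} now
give
\[
 \sup\norm{S_h}_1\lesssim\mu+\phi+[\norm E]+\sup\norm V_1
 \lesssim R+\frac A{KR}.
\]
Finally, $R\le A/(KR)$ by the choice of $A$.
\end{proof}

\subsection{Closing the estimate}
\begin{lemma}[Improved $L^4$ bound]\label{lem:gain}
If $K$ is large enough, then
$\bigl[\norm{\nabla F}_{L^4}\bigr]^2\lesssim K^{-1/6}A$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:two} and \eqref{eq:sob} give
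$\norm F_{L^4}\lesssim X^{1/4}A^{3/4}$. By \eqref{eq:Gbound} and
\eqref{eq:boot},
\[
 [\norm G]\lesssim\ell AX+X^{1/4}A^{5/4}\lesssim\Gamma,
\]
where we used $\ell X^{3/4}\le\ell A^{3/28}\lesssim A^{1/4}$.

Let $N_0=A/X\ge KX^6$ and $N=2^jN_0$, $j\ge0$. Let $F_N$ be the part of $F$
with $|k|\le N_0$ if $j=0$, and with $N/2<|k|\le N$ otherwise. Then
$[\norm{\nabla F_N}]\lesssim A/N$. For $j=0$ this is Lemma~\ref{lem:two}, and
for $j\ge1$ it follows from $[b]\le A$.

Apply \eqref{eq:L4} on intervals of length at most one, with
$\delta=A/(N^2\Gamma)\le N^{-2}$. All three terms in the last factor of
\eqref{eq:L4} are then $O(A/N)=O(2^{-j}X)$. By \eqref{eq:r},
\[
 D=\frac1{|r|\delta}=\frac{N^2\Gamma}{A|r|}\le\frac{4^jN_0}{K\ell^2X^4}.
\]
Since $\log(2N)\lesssim(j+1)\ell^2$ and $N_0^{-1/3}\le K^{-1/3}X^{-2}$,
Lemma~\ref{lem:planes} gives
\[
 \cN(N,D)\lesssim N_0^2\Bigl(\frac{2^{5j/3}}{K^{1/3}X^2}
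 +\frac{2^{5j/2}}{K^{1/2}X^2}+\frac{(j+1)8^j}{KX^4}\Bigr)
 \lesssim\frac{(j+1)8^jA^2}{K^{1/3}X^4}.
\]
Therefore
$\bigl[\norm{\nabla F_N}_{L^4}\bigr]\lesssim(j+1)^{1/4}2^{-j/4}K^{-1/12}A^{1/2}$,
and we sum over $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Apply Lemma~\ref{lem:gron} to \eqref{eq:ens}. By \eqref{eq:energy} and
Lemmas~\ref{lem:two} and~\ref{lem:gain},
\[
 \sup a^2+[b]^2\lesssim R^2+\Bigl(\frac A{KR}\Bigr)^2R^2+K^{-1/6}A^2
 \lesssim K^{-1/6}A^2 .
\]
Thus the left side of \eqref{eq:boot} is $O(K^{-1/12}A)$. Fix $K$ so that it is
at most $A/2$. That left side is continuous in $T$, and at $T=0$ it equals
$a(0)<A/2$. Hence \eqref{eq:boot} holds for every $T<T_*$, and
Lemma~\ref{lem:cont} applies.

It remains to evaluate \eqref{eq:r}. With $K$ fixed, its right side is at most
a constant times
\[
 (X^8R+XR^3+X^{12}+X^{13/4}R^{5/2})\log R .
\]
We have $X^8R=(X^{12})^{2/3}(R^3)^{1/3}$ and
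$X^{13/4}R^{5/2}=(X^{12})^{1/6}(X^{3/2}R^3)^{5/6}$. Young's inequality now gives
\eqref{eq:poly}.
\end{proof}

\section{Conclusion}
Global regularity for large odd viscosity follows from the energy and enstrophy
balances and one linear estimate, Proposition~\ref{prop:L4}. Counting along
lines makes that estimate critical and gives an exponential threshold. Counting
in planes makes it subcritical and, after one correction of the slow field,
gives a polynomial threshold. We do not know whether the exponents in
\eqref{eq:poly} are best possible for this method, and we prove no lower bound
on the coefficient needed for regularity.

\end{document}
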